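# Common and distributed knowledge with names: joint completeness and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bílková, Christoff and Roy axiomatized common knowledge and distributed knowledge separately for groups given by atomic, non-rigid names. They left open the joint axiomatization and the case where agents know their own names. We solve both problems. We then axiomatize both operators for groups defined by arbitrary formulas, which may combine names and refer to what the members know. This logic is 3EXPTIME-complete, and Boolean combinations of names suffice for hardness. With atomic names only, or without distributed knowledge, it is EXPTIME-complete.

## 1. Setting and results

### 1.1 Models and languages

Fix countably infinite sets of propositional letters $p$ and names $n$. A *model* consists of nonempty sets $W$ of worlds and $A$ of agents, an equivalence relation $\sim_a$ on $W$ for each agent, sets $\mu(w,n)\subseteq A$, and a valuation of the letters. For $X\subseteq A$, put ${\sim_X}=\bigcap_{a\in X}\sim_a$. A name $n$ is *known* if $a\in\mu(w,n)$ and $w\sim_a v$ imply $a\in\mu(v,n)$.

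These are the epistemic models of [1]. That paper also requires every agent to have a name, which can be arranged with a name not occurring in the formula at hand.

Our largest language $\mathcal L$ has formulas
$$\alpha::=p\mid n\mid\neg\alpha\mid\alpha\wedge\alpha\mid K\alpha\mid\forall\alpha\mid D_\alpha\sigma\mid C_{\alpha,\beta}\,\sigma .$$
Here $\alpha,\beta$ are formulas and $\sigma$ is a *sentence*: a Boolean combination of letters and of formulas beginning with $\forall$, $D$ or $C$. The symbols $\sigma,\tau,\rho$ always denote sentences. Put $\top=\neg(p\wedge\neg p)$ for a fixed $p$.

Formulas are evaluated at a world and an agent, as in [4, 6]. Thus $\alpha$ defines a group $[\alpha]_w=\{a:w,a\models\alpha\}$. Letters and connectives have their usual meaning, and:

- $w,a\models n$ iff $a\in\mu(w,n)$.
- $w,a\models K\alpha$ iff $v,a\models\alpha$ for all $v\sim_a w$.
- $w,a\models\forall\alpha$ iff $[\alpha]_w=A$.
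- $w,a\models D_\alpha\sigma$ iff $X=[\alpha]_w$ is nonempty and $\sigma$ holds at all $v\sim_X w$.
- $w,a\models C_{\alpha,\beta}\sigma$ iff $\sigma$ holds at every world reached from $w$ by one or more $(\alpha,\beta)$-steps. Such a step leads from $u$ to $v$ when $u\sim_b v$ for some $b\in[\alpha]_u\cap[\beta]_v$.

The truth of a sentence does not depend on the agent. We abbreviate
$$\exists\alpha=\neg\forall\neg\alpha,\quad E_\alpha\beta=\forall(\alpha\to K\beta),\quad S_\alpha\beta=\exists(\alpha\wedge K\beta),$$
$$E_{\alpha,\beta}\sigma=E_\alpha(\beta\to\sigma),\qquad C_\alpha=C_{\alpha,\top}.$$

The fragment $\mathcal L_B$ is built from letters by connectives and $E_\alpha,S_\alpha,D_\alpha,C_\alpha$, where $\alpha$ is a Boolean combination of names (including $\top$). The fragment $\mathcal L_0$ allows only single names as subscripts. It is the language of [1] with both group operators.

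In $\mathcal L$ one can also express subgroup relations $\forall(n\to m)$, groups such as $n\wedge Kp$, and the non-rigid common knowledge of Moses and Tuttle [10], which is $C_{n,n}$.

### 1.2 Best previous results

Grove and Halpern [6] axiomatized $E$ and $S$, and also treated known names and Boolean names. They set $C$ and $D$ aside. Bílková, Christoff and Roy [1] gave a complete system $AX_{\mathcal{NC}}$ for $E_n,S_n,C_n$ and a complete system $AX_{\mathcal{ND}}$ for $E_n,S_n,D_n$. They asked for a joint axiomatization, for an extension to known names, and for decidable extensions expressing relations between groups.

The closest later results are the following.

- Bílková and Sedlár [2] prove completeness for $E$ and $S$ indexed by algebraic group terms, over arbitrary accessibility relations. They have no common knowledge operator.
- Humml and Schröder [8] prove completeness and EXPTIME-completeness for common knowledge of groups described in a separate agent logic. Their groups are rigid, and they have neither $S$ nor $D$.
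- Yang [13] axiomatizes a logic that expresses distributed knowledge of formula-defined groups. The set of agents is fixed and finite, and there is no common knowledge operator.

To my knowledge, no joint axiomatization or complexity classification was known for $\mathcal L_0$, $\mathcal L_B$ or $\mathcal L$.

### 1.3 New results

Let $\mathsf{AX}=AX_{\mathcal{NC}}\cup AX_{\mathcal{ND}}$. It has tautologies, modus ponens, distribution and necessitation for $E_n$ and $C_n$, the axioms
$$S_n\varphi\to\varphi,\qquad S_n\varphi\wedge E_n(\varphi\to\psi)\to S_n\psi,\qquad\neg E_n\bot\to S_n\top,$$
$$S_n\varphi\to D_n\varphi,\qquad D_n\varphi\to\varphi,\qquad C_n\varphi\to E_n(\varphi\wedge C_n\varphi),$$
$$D_n\varphi\wedge D_n(\varphi\to\psi)\to D_n\psi,\qquad D_n\varphi\wedge E_n(\varphi\to\psi)\to D_n\psi,$$
and the induction rule: from $\tau\to E_n(\tau\wedge\varphi)$ infer $\tau\to C_n\varphi$.

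For known names we need one definition. Fix $n$ and a finite $F\subseteq\mathcal L_0$. Call $I\subseteq F$ *introspective* if

- $\psi\in I$ and $S_n\psi\in F$ imply $S_n\psi\in I$;
- $\psi\in F\setminus I$ and $\neg E_n\psi\in F$ imply $\neg E_n\psi\in I$.

Put $\theta_I=\bigwedge I\wedge\bigwedge_{\psi\in F\setminus I}\neg E_n(\bigwedge I\to\psi)$. The system $\mathsf{AX}^k$ extends $\mathsf{AX}$ by the following axioms, for all $n$, $F$ and $\varphi\in F$, with $I$ ranging over introspective sets:
$$S_n\varphi\to\bigvee_{I\ni\varphi}\theta_I,\qquad\neg E_n\varphi\to\bigvee_{I\not\ni\varphi}\theta_I,\qquad D_n\varphi\to D_nD_n\varphi .$$

**Theorem 1.**

(a) $\mathsf{AX}$ is sound and complete for $\mathcal L_0$. Every consistent $\chi$ has a model with $2^{O(|\chi|)}$ worlds and agents.

(b) $\mathsf{AX}^k$ is sound and complete for $\mathcal L_0$ over models in which all names are known.

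The system $\mathsf G$ for $\mathcal L$ has tautologies, modus ponens, distribution and necessitation for $K$ and $\forall$, the S5 axioms for $K$, and:

| | |
|---|---|
| (A) | $\forall\alpha\to\alpha$ and $\sigma\to\forall\sigma$ |
| (D1) | $D_\alpha(\sigma\to\tau)\wedge D_\alpha\sigma\to D_\alpha\tau$ |
| (D2) | $D_\alpha\sigma\to\sigma\wedge\exists\alpha$ |
| (D3) | $S_\alpha\sigma\to D_\alpha\sigma$ |
| (D4) | $\forall(\alpha\to\beta)\wedge D_\alpha\sigma\to D_\beta\sigma$ |
| (D5) | $E_\alpha\beta\wedge D_\alpha\sigma\to D_\alpha D_\beta\sigma$ |
| (D6) | $\neg D_\top\sigma\to D_\top\neg D_\top\sigma$ |
| (C1) | $C_{\alpha,\beta}\sigma\to E_{\alpha,\beta}(\sigma\wedge C_{\alpha,\beta}\sigma)$ |
| (C2) | from $\tau\to E_{\alpha,\beta}(\tau\wedge\sigma)$ infer $\tau\to C_{\alpha,\beta}\sigma$ |

Axiom (D5) is a two-group form of a positive introspection principle noted in [13].

**Theorem 2.** $\mathsf G$ is sound and complete for $\mathcal L$. For any set $N_0$ of names, $\mathsf G+\{n\to Kn:n\in N_0\}$ is sound and complete over models in which the names in $N_0$ are known.

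**Theorem 3.** Satisfiability is 3EXPTIME-complete for $\mathcal L$ and for $\mathcal L_B$. It is EXPTIME-complete for $\mathcal L_0$ and for the $D$-free fragment of $\mathcal L$.

Completeness means that every valid formula is derivable. The finite model property is claimed only in Theorem 1(a).

The proofs use several standard tools: the induction argument of Kozen and Parikh [9], Pratt's elimination method [11], tree models for distributed knowledge [5], and quasimodels with runs [12].

## 2. A lemma on common knowledge

A *theory* is a maximal consistent set of sentences of the system under discussion. All formulas of $\mathcal L_0$ are sentences. Let $(E,C)$ be $(E_n,C_n)$ or $(E_{\alpha,\beta},C_{\alpha,\beta})$.

**Lemma 4.** Let $s$ map the theories onto a finite set $Q$, so that each fibre is the set of theories containing some single sentence. Let $\Rightarrow$ be a relation on $Q$ such that, whenever $E\rho\notin\Theta$, some theory $\Theta'$ omits $\rho$ and has $s(\Theta)\Rightarrow s(\Theta')$.

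If $C\sigma\notin\Theta$, there is a $\Rightarrow$-path of positive length from $s(\Theta)$ to some $s(\Theta')$ with $\sigma\notin\Theta'$.

*Proof.* Let $\tau$ define the union of the fibres over the points reachable from $s(\Theta)$ in zero or more steps. If the conclusion fails, every theory containing $\tau$ contains $E(\tau\wedge\sigma)$. Hence $\vdash\tau\to E(\tau\wedge\sigma)$, and the induction rule gives $C\sigma\in\Theta$. ∎

Call a subset $t$ of a subformula-closed set $\Sigma$ *Boolean* if membership in $t$ respects the negations and conjunctions in $\Sigma$. Write $\hat t$ for the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$.

## 3. Atomic names: proof of Theorem 1

Fix $\chi\in\mathcal L_0$ and consider only the names in $\chi$. Let $\Sigma$ be the least set closed under $\mathcal L_0$-subformulas that contains $\chi$ and each $S_n\top$, and contains $E_n(\varphi\wedge C_n\varphi)$ whenever it contains $C_n\varphi$. Then $|\Sigma|=O(|\chi|)$.

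An *atom* is a Boolean $\Gamma\subseteq\Sigma$ satisfying the following conditions for formulas in $\Sigma$.

- If $S_n\varphi$ or $D_n\varphi$ is in $\Gamma$, so are $\varphi$ and $S_n\top$.
- If $S_n\top,E_n\varphi\in\Gamma$, then $\varphi\in\Gamma$. If $S_n\top\notin\Gamma$, then $E_n\varphi\in\Gamma$.
- If $C_n\varphi\in\Gamma$, then $E_n(\varphi\wedge C_n\varphi)\in\Gamma$.

The trace $\Theta\cap\Sigma$ of a theory is an atom. In particular, $D_n\varphi\to S_n\top$ is derivable because $D_n\varphi\wedge E_n\bot$ yields $D_n\bot$, and hence $\bot$.

Call a theory $\Theta'$ an *$n$-successor* of $\Theta$ if $S_n\top\in\Theta$ and $\Theta'\supseteq\{\varphi:D_n\varphi\in\Theta\}$. When $S_n\top\in\Theta$, the latter set is closed under modus ponens. It also contains every $\varphi$ with $E_n\varphi\in\Theta$ or $S_n\varphi\in\Theta$, and so every theorem. Therefore
$$\text{if }S_n\top\in\Theta,\text{ then }D_n\varphi\in\Theta\iff\text{every $n$-successor of $\Theta$ contains }\varphi.\tag{1}$$

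### 3.1 Part (a)

Soundness follows from that of the two systems of [1]. For an atom $\Gamma$ put
$$e_n(\Gamma)=\{\varphi:E_n\varphi\in\Gamma\},\qquad d_n(\Gamma)=e_n(\Gamma)\cup\{\varphi:S_n\varphi\in\Gamma\text{ or }D_n\varphi\in\Gamma\}.$$
Write $\Gamma\Rightarrow_n\Delta$ if $S_n\top\in\Gamma$ and $e_n(\Gamma)\subseteq\Delta$. A set $H$ of atoms is *good* if every $\Gamma\in H$ satisfies the following, for formulas in $\Sigma$.

1. If $E_n\varphi\notin\Gamma$, some $\Delta\in H$ includes $e_n(\Gamma)$ and omits $\varphi$.
2. If $S_n\varphi\notin\Gamma$ and $S_n\psi\in\Gamma$, some $\Delta\in H$ includes $e_n(\Gamma)\cup\{\psi\}$ and omits $\varphi$.
3. If $D_n\varphi\notin\Gamma$ and $S_n\top\in\Gamma$, some $\Delta\in H$ includes $d_n(\Gamma)$ and omits $\varphi$.
4. If $C_n\varphi\notin\Gamma$, a $\Rightarrow_n$-path of positive length in $H$ leads from $\Gamma$ to an atom omitting $\varphi$.

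The set of all traces of theories is good. Condition 1 follows from normality of $E_n$. If condition 2 failed, $\bigwedge e_n(\Gamma)\to(\psi\to\varphi)$ would be derivable. A theory with trace $\Gamma$ would then contain $E_n(\psi\to\varphi)$, and hence $S_n\varphi$. Condition 3 follows from (1). Condition 4 follows from Lemma 4, using normality and $\vdash\neg E_n\rho\to S_n\top$.

Now let $H$ be any nonempty good set, and put $W=H\times\{0,1\}$. Make $p$ true at $(\Gamma,i)$ iff $p\in\Gamma$. For every $w=(\Gamma,i)$, every $S_n\psi\in\Gamma$ and every $j\in\{0,1\}$, create an agent. She has the name $n$ at $w$, and no other name anywhere. Her class at $w$ is
$$\{(\Delta,k)\in W:d_n(\Gamma)\subseteq\Delta\}\ \cup\ \{(\Delta,j)\in W:e_n(\Gamma)\cup\{\psi\}\subseteq\Delta\}.$$
This set contains $w$. Her other classes are singletons. Add one nameless agent with singleton classes, so that $A\ne\emptyset$.

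We show by induction that $\varphi\in\Sigma$ holds at $(\Gamma,i)$ iff $\varphi\in\Gamma$. If $S_n\top\notin\Gamma$, nobody there is named $n$, and the atom conditions settle $E_n$, $S_n$ and $D_n$. Otherwise:

- The union of the classes of the agents named $n$ is $\{(\Delta,k):\Gamma\Rightarrow_n\Delta\}$, as the agents for $\psi=\top$ show. With condition 1, this settles $E_n$.
- Every atom in the class of an agent for $S_n\psi$ contains $\psi$. With condition 2, this settles $S_n$.
- Since both values of $j$ occur, the intersection of the classes is $\{(\Delta,k):d_n(\Gamma)\subseteq\Delta\}$. With condition 3, this settles $D_n$.

In either case, the $(n,\top)$-steps of the model are given exactly by $\Rightarrow_n$. The last atom condition and condition 4 therefore settle $C_n$. The model has the stated size. ∎

### 3.2 Part (b)

**Soundness.** Take an agent witnessing $S_n\varphi$ or $\neg E_n\varphi$, and let $I$ be the set of members of $F$ that she knows. She is named $n$ throughout her class, so $I$ is introspective, and $\theta_I$ is true. For the third axiom, $w\sim_{\mu(w,n)}v$ implies $\mu(w,n)\subseteq\mu(v,n)$. So the group's joint class at $v$ is included in its joint class at $w$.

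**Cells.** An *$n$-cell* is a set $\Lambda$ of formulas that contains all theorems, is closed under modus ponens, contains $S_n\psi$ whenever $\psi\in\Lambda$, and contains $\neg E_n\psi$ whenever $\psi\notin\Lambda$.

*Claim.* If $S_n\varphi\in\Theta$, some $n$-cell $\Lambda\subseteq\Theta$ contains $\varphi$. If $E_n\varphi\notin\Theta$, some $n$-cell $\Lambda\subseteq\Theta$ omits $\varphi$.

For each finite $F\ni\varphi$, the axioms give an introspective $I\subseteq F$ with $\theta_I\in\Theta$ that contains or omits $\varphi$ as required. Then $I\subseteq\Theta$. By necessitation, $\bigwedge I$ provably implies no member of $F\setminus I$. These last two properties, introspectiveness and the status of $\varphi$ all survive restriction to a smaller $F\ni\varphi$. König's lemma, applied along an increasing sequence of finite sets exhausting the language, proves the claim.

**States.** Let $\delta_n(\Theta)$ be the set of traces of $n$-successors of $\Theta$. The *state* of $\Theta$ is $s(\Theta)=(\Theta\cap\Sigma,(\delta_n(\Theta))_n)$. There are finitely many states. By (1), each fibre is defined by a Boolean combination of formulas $\hat\Gamma$ and $D_n\neg\hat\Gamma$. If $\delta_n(s)\ne\emptyset$, it contains the atom of $s$, by $D_n\varphi\to\varphi$.

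An *$n$-view* is a set $k=\Lambda\cap\Sigma$, where $\Lambda$ is an $n$-cell. It *fits* $s$ if $\delta_n(s)\ne\emptyset$ and every $\Gamma\in\delta_n(s)$ satisfies
$$e_n(\Gamma)\subseteq k\subseteq\Gamma,\qquad\text{and}\qquad S_n\psi\in\Gamma\ \text{ whenever }\psi\in k\text{ and }S_n\psi\in\Sigma.$$

Suppose $\Lambda\subseteq\Theta$. Then $S_n\top\in\Lambda$, and $D_n\psi\in\Theta$ for every $\psi\in\Lambda$. So every $n$-successor of $\Theta$ includes $\Lambda$, and it follows that $\Lambda\cap\Sigma$ fits $s(\Theta)$. With the claim, this also shows that every $n$-successor of a theory contains $S_n\top$. The axiom $D_n\varphi\to D_nD_n\varphi$ then gives
$$\emptyset\ne\delta_n(\Theta')\subseteq\delta_n(\Theta)\quad\text{for every $n$-successor $\Theta'$ of $\Theta$}.\tag{2}$$

**The model.** We build a tree whose nodes $x$ carry states $s_x$, with atoms $\Gamma_x$. The root carries the state of a theory containing $\chi$. At each node $x$, for each $n$ and each $n$-view $k$ fitting $s_x$, two new agents of kind $(n,k)$ are born and are *present*. The node has two sorts of children.

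- For each agent born at $x$ and each state that her view fits, there is a child with that state. Only this agent is passed to it.
- For each $n$ and each state $s'$ with $\emptyset\ne\delta_n(s')\subseteq\delta_n(s_x)$, there is an *$n$-child* with state $s'$. All agents of kinds $(n,\cdot)$ present at $x$, and no others, are passed to it.

An agent passed to a node is present there. The nodes where an agent of kind $(n,k)$ is present form one of her classes, and her other classes are singletons. She has the name $n$ exactly on that class, and has no other names. Thus all names are known. Add a nameless agent as before, and read the valuation from the atoms.

An agent's view $k$ fits every node where she is present. Moreover, $\varphi\in\Sigma$ belongs to all the atoms at those nodes iff $\varphi\in k$. Indeed, if $\varphi\notin k=\Lambda\cap\Sigma$, some theory includes $\Lambda$ and omits $\varphi$, and she is passed to a child with its state.

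We show by induction that $\varphi\in\Sigma$ holds at $x$ iff $\varphi\in\Gamma_x$. The cases $E_n$ and $S_n$ follow from the preceding paragraph, the definition of fitting and the claim.

For $D_n$, if $S_n\top\notin\Gamma_x$, nobody at $x$ is named $n$ and $D_n\varphi\notin\Gamma_x$. Otherwise at least two agents named $n$ are born at $x$. The group's joint class therefore consists of $x$ and its iterated $n$-children. By construction and (2), the atoms at these nodes are exactly the members of $\delta_n(s_x)$. Now apply (1).

If $C_n\varphi\in\Gamma_x$, then $\varphi\wedge C_n\varphi$ lies in the view of every agent named $n$ at $x$, so it propagates along all steps. For the converse, put $s\Rightarrow s'$ if some $n$-view fits both states. The claim gives the hypothesis of Lemma 4. Every $\Rightarrow$-path from $s_x$ is realized by steps to children of the first sort. ∎

## 4. Arbitrary groups: proof of Theorem 2

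A group defined at one world need not be definable at another. We therefore record the distributed knowledge of every set of agent types, and build a model in which each group spreads over all the types available to it.

### 4.1 Soundness

For (D5), suppose the antecedent holds at $w$. Let $X=[\alpha]_w\ne\emptyset$ and $w\sim_Xv$. Then $X\subseteq[\beta]_v$. Hence $[\beta]_v$ is nonempty, and its joint class at $v$ lies in the $\sim_X$-class of $w$, where $\sigma$ holds. Axiom (D6) holds because $\sim_A$ is an equivalence relation. The remaining axioms and rules are immediate, with (C2) following by induction on path length.

### 4.2 Quasimodels

Replacing $\chi$ by $\exists\chi$, it suffices to consider a sentence $\chi$. Let $\Sigma$ be the least subformula-closed set that contains $\chi$, and contains $E_{\alpha,\beta}(\sigma\wedge C_{\alpha,\beta}\sigma)$ whenever it contains $C_{\alpha,\beta}\sigma$. Subscripts count as subformulas. Again $|\Sigma|=O(|\chi|)$. Put $\Sigma_D=\{\sigma:D_\alpha\sigma\in\Sigma\text{ for some }\alpha\}$.

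A *type* is a Boolean $t\subseteq\Sigma$ such that $K\alpha\in t$ implies $\alpha\in t$, and $C_{\alpha,\beta}\sigma\in t$ implies $E_{\alpha,\beta}(\sigma\wedge C_{\alpha,\beta}\sigma)\in t$. Write $t\approx t'$ if the two types contain the same formulas of the form $K\alpha$. For a set $U$ of types, let $U^\approx$ be its closure under $\approx$, and put $U[\alpha]=\{t\in U:\alpha\in t\}$.

A *state* is now a pair $s=(T,\mathcal D)$. Here $T$ is a nonempty set of types that all contain the same sentences, and we write $\sigma\in s$ for those sentences. The set $\mathcal D$ consists of pairs $(U,\sigma)$ with $\emptyset\ne U\subseteq T$ and $\sigma\in\Sigma_D$. For formulas in $\Sigma$ we require:

- **(S1)** $\forall\alpha\in s$ iff $T[\alpha]=T$.
- **(S2)** $D_\alpha\sigma\in s$ iff $(T[\alpha],\sigma)\in\mathcal D$.
- **(S3)** $(U,\sigma)\in\mathcal D$ implies $\sigma\in s$.

For $\emptyset\ne U\subseteq T$ and $s'=(T',\mathcal D')$, write $s\to_Us'$ if

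- **(i)** every $t\in U$ has some $t'\in T'$ with $t\approx t'$;
- **(ii)** $V\subseteq U$ and $(V,\sigma)\in\mathcal D$ imply $(V^\approx\cap T',\sigma)\in\mathcal D'$.

Write $s\rightsquigarrow_Us'$ if $s\to_Us'$ and, in case $U=T$, also $s'\to_{T'}s$. Write $s\Rightarrow_{\alpha,\beta}s'$ if $t\approx t'$ for some $t\in T[\alpha]$ and $t'\in T'[\beta]$.

A *quasimodel* is a set $Q$ of states such that every $s\in Q$ satisfies the following, for formulas in $\Sigma$.

- **(Q1)** If $t\in T$ omits $K\alpha$, there are $s'\in Q$ and $t'\in T'$ with $t\approx t'$ and $\alpha\notin t'$.
- **(Q2)** If $D_\alpha\sigma\notin s$ and $T[\alpha]\ne\emptyset$, some $s'\in Q$ omits $\sigma$ and has $s\rightsquigarrow_{T[\alpha]}s'$.
- **(Q3)** If $C_{\alpha,\beta}\sigma\notin s$, a $\Rightarrow_{\alpha,\beta}$-path of positive length in $Q$ leads from $s$ to a state omitting $\sigma$.

**Lemma 5.** If $\chi$ is consistent, it belongs to a state of a quasimodel.

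*Proof.* Say that a maximal consistent set of formulas is *over* the theory formed by its sentences. We have
$$\forall\alpha\in\Theta\iff\text{every maximal consistent set over $\Theta$ contains }\alpha.\tag{3}$$
From left to right, use (A). Conversely, the right side gives $\vdash\sigma\to\alpha$ for some $\sigma\in\Theta$. Then $\vdash\forall\sigma\to\forall\alpha$, and (A) applies again.

By (3) and (D4), subscripts that agree on all sets over $\Theta$ are interchangeable in sentences $D_\alpha\sigma$ of $\Theta$.

Put $\hat U=\bigvee_{t\in U}\hat t$. Define $s(\Theta)=(T,\mathcal D)$ by letting $T$ be the set of traces on $\Sigma$ of the sets over $\Theta$, and putting $(U,\sigma)\in\mathcal D$ iff $D_{\hat U}\sigma\in\Theta$. This is a state by (3), interchangeability and (D2). Let $Q$ be the set of all these states.

Condition (Q1) is the usual S5 existence lemma: if a maximal consistent set omits $K\alpha$, another one with the same $K$-formulas omits $\alpha$.

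For (Q3), each fibre of $s$ is defined by a Boolean combination of sentences $\exists\hat t$ and $D_{\hat U}\sigma$. If $E_{\alpha,\beta}\rho\notin\Theta$, some set over $\Theta$ contains $\alpha$ and omits $K(\beta\to\rho)$. Some set with the same $K$-formulas then contains $\beta$ and omits $\rho$. So Lemma 4 applies.

For (Q2), we first show that for $\emptyset\ne U\subseteq T$,
$$\Theta'\supseteq\{\tau:D_{\hat U}\tau\in\Theta\}\quad\text{implies}\quad s(\Theta)\to_Us(\Theta').\tag{4}$$
Let $\kappa_t$ be the conjunction of the formulas $K\alpha\in t$ and the formulas $\neg K\alpha$ with $K\alpha\in\Sigma\setminus t$. Put $\kappa_V=\bigvee_{t\in V}\kappa_t$. By S5, $\vdash\hat t\to K\kappa_t$.

To prove (i), let $t\in U$. We have $\exists\hat t\in\Theta$ and $\vdash\hat t\to\hat U\wedge K\exists\kappa_t$. Hence $S_{\hat U}\exists\kappa_t\in\Theta$. By (D3), $\exists\kappa_t\in\Theta'$, which supplies $t'$.

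To prove (ii), let $V\subseteq U$ and $D_{\hat V}\sigma\in\Theta$. Since $\vdash E_{\hat V}\kappa_V$, axioms (D5) and (D4) give $D_{\hat U}D_{\kappa_V}\sigma\in\Theta$. Thus $D_{\kappa_V}\sigma\in\Theta'$. A set over $\Theta'$ contains $\kappa_V$ iff its trace lies in $V^\approx\cap T'$, which is nonempty by (i). Interchangeability completes the proof of (4).

Now suppose $D_\alpha\sigma\notin\Theta$ and $U=T[\alpha]\ne\emptyset$. The set $\{\tau:D_{\hat U}\tau\in\Theta\}$ contains all derivable sentences by necessitation and (D3), and is closed under modus ponens by (D1). It omits $\sigma$, so it extends to a theory $\Theta'$ omitting $\sigma$. By (4), $s(\Theta)\to_Us(\Theta')$.

If $U=T$, then $\Theta'\supseteq\{\tau:D_\top\tau\in\Theta\}$. For $\tau\notin\Theta$, axioms (D2) and (D6) then give $D_\top\tau\notin\Theta'$. Hence $\Theta\supseteq\{\tau:D_\top\tau\in\Theta'\}$, and (4) gives $s(\Theta')\to_{T'}s(\Theta)$. ∎

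### 4.3 From quasimodels to models

**Lemma 6.** If $\chi$ belongs to a state of a quasimodel $Q$, it is satisfiable.

*Proof.* **Worlds.** Build a tree whose nodes $x$ carry states $s_x=(T_x,\mathcal D_x)\in Q$, with $\chi$ in the state of the root. For each $s'\in Q$, give $x$ the following children with state $s'$:

- one along an *individual edge* labelled $(t,i,t')$, for each $t\in T_x$, $i\in\{0,1\}$ and $t'\in T'$ with $t\approx t'$;
- one along a *group edge* labelled $U$, for each $U$ with $s_x\rightsquigarrow_Us'$.

**Agents.** A *run* $r$ assigns to each node $x$ a value $r(x)\in T_x\times\{0,1\}$, whose first component we call $t_r(x)$. It must obey one constraint for each edge from a parent $x$ to a child $y$.

- It *uses* an individual edge $(t,i,t')$ if $r(x)=(t,i)$. In that case we require $t_r(y)=t'$.
- It *uses* a group edge $U$ if $t_r(x)\in U$. In that case we require $t_r(y)\approx t_r(x)$.

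Every value at either end of an edge is compatible with some value at the other end. Going down, this follows from the label or from (i). Going up an individual edge, choose the other bit. Going up a group edge, choose a type outside $U$ if there is one, and otherwise use $s_y\to_{T_y}s_x$. Extending outwards through the tree, we obtain:

> **Extension property.** An assignment on a path that obeys the constraints of that path's edges extends to a run.

Let $A$ be the set of all runs. Put $x\sim_ry$ iff $r$ uses every edge on the simple path from $x$ to $y$. This is an equivalence relation, and it implies $t_r(x)\approx t_r(y)$. Put $\mu(x,n)=\{r:n\in t_r(x)\}$, and make $p$ true at $x$ iff $p\in s_x$.

**Truth.** We prove by induction on $\gamma\in\Sigma$ that $x,r\models\gamma$ iff $\gamma\in t_r(x)$. Letters, names and connectives are immediate. The case $\forall$ follows from (S1), since every type in $T_x$ is taken by some run.

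If $K\alpha\in t_r(x)$, then $\alpha\in t_r(y)$ for all $y\sim_rx$. Otherwise (Q1) gives an individual edge $(t,i,t')$ below $x$ with $(t,i)=r(x)$ and $\alpha\notin t'$.

Suppose $C_{\alpha,\beta}\sigma\in s_x$, and let $r$ witness an $(\alpha,\beta)$-step from $x$ to $y$. By induction, $\alpha\in t_r(x)$ and $\beta\in t_r(y)$. By the type conditions and (S1), $K(\beta\to\sigma\wedge C_{\alpha,\beta}\sigma)$ lies in $t_r(x)$, hence in $t_r(y)$. So $\sigma$ and $C_{\alpha,\beta}\sigma$ lie in $s_y$, and we can iterate. Conversely, the path given by (Q3) is realized by individual edges, each of which is used by some run.

It remains to treat $D_\alpha\sigma$. Put $U=T_x[\alpha]$. By induction, the group $Z=[\alpha]_x$ is $\{r:t_r(x)\in U\}$. If $U$ is empty, the formula is false and does not belong to $s_x$. If $U\ne\emptyset$ and $D_\alpha\sigma\notin s_x$, then (Q2) gives a child omitting $\sigma$, along an edge used by all of $Z$.

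Finally suppose $D_\alpha\sigma\in s_x$. Let $x=x_0,\dots,x_k$ be a simple path whose edges are all used by every run in $Z$. Put $V_j=\{t_r(x_j):r\in Z\}$. We show by induction on $j$ that the first $j$ edges are group edges and that
$$(V_j,\sigma)\in\mathcal D_{x_j}.\tag{5}$$
For $j=0$ this is (S2), since $V_0=U$. Let $e$ be the edge between $x_j$ and $x_{j+1}$.

Suppose $e$ is an individual edge. Restrict some $r\in Z$ to $x_0,\dots,x_{j+1}$ and flip its bit at the parent end of $e$. The earlier edges ignore bits, and the constraint of $e$ becomes vacuous. The result extends to a run in $Z$ that does not use $e$, a contradiction. So $e$ is a group edge, with some label $U'$.

If $x_j$ is the parent, then $V_j\subseteq U'$ and $s_{x_j}\to_{U'}s_{x_{j+1}}$.

If $x_{j+1}$ is the parent, then $U'=T_{x_{j+1}}$. Otherwise we could keep some $r\in Z$ on $x_0,\dots,x_j$, choose a type outside $U'$ at $x_{j+1}$, and extend to a run in $Z$ that does not use $e$. Hence $s_{x_j}\to_{T_{x_j}}s_{x_{j+1}}$.

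In both cases, a type $t\in V_j$ is compatible across $e$ with exactly the types $t'\approx t$ in $T_{x_{j+1}}$. By the extension property, each such choice is made by some run in $Z$. Thus $V_{j+1}=V_j^\approx\cap T_{x_{j+1}}$, and (ii) gives (5) for $j+1$.

By (5) and (S3), $\sigma\in s_{x_k}$. So $D_\alpha\sigma$ holds at $x$. ∎

Lemmas 5 and 6 prove completeness of $\mathsf G$.

The axiom $n\to Kn$ is sound when $n$ is known. For completeness of the extended system, add $Kn$ to $\Sigma$ for each $n\in N_0$ occurring in $\chi$. Every type arising in Lemma 5 then contains $n$ iff it contains $Kn$, so $n$ is known in the model of Lemma 6. Names not in $\chi$ have empty extension, so they are known too. This proves Theorem 2. ∎

## 5. Complexity: proof of Theorem 3

### 5.1 Upper bounds and the EXPTIME cases

By soundness and Lemmas 5 and 6, a sentence $\chi$ is satisfiable iff it belongs to a state of a quasimodel. There are at most $2^{2^{2^{O(|\chi|)}}}$ states. Conditions (Q1)–(Q3) only ask for witnesses in $Q$. So we can start with all states and repeatedly delete those that lack a witness. This computes the largest quasimodel in triple-exponential time.

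If $\chi$ is $D$-free, then $\mathcal D$ is always empty. Merging states with the same sentences, by taking the union of their types, preserves being a quasimodel. It therefore suffices to find a set $P$ of types whose classes under "same sentences" form a quasimodel. Start with all types in which $\forall\alpha\in t$ implies $\alpha\in t$. The remaining half of (S1), and conditions (Q1) and (Q3), ask for witnesses in $P$. Elimination now acts on types and takes exponential time.

For $\mathcal L_0$, elimination computes the largest good set of atoms of §3.1 in exponential time.

For hardness in these two cases, we use the theorem that the logic of one reflexive relation with common knowledge, $T_1^C$, is EXPTIME-complete [7]. Replace its modalities by $E_n$ and $C_n$, and conjoin $S_n\top\wedge C_nS_n\top$. This forces the step relation to be reflexive on the generated submodel. Conversely, any reflexive relation is a step relation. For each $w$, take an agent named $n$ only at $w$, whose class there is the successor set of $w$.

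It remains to prove that $\mathcal L_B$ is 3EXPTIME-hard. The idea is that a set of agents can spell an exponentially long string, and a $D$-formula can record a fact about that set. This provides doubly exponential memory.

### 5.2 Bank machines

A *bank machine* is a game between Eve and Adam. Its memory consists of

- a register $R$ with $2^\ell$ bit positions, all initially undefined, where $\ell$ is given in unary;
- two banks $B_0,B_1\subseteq\{0,1\}^{2^\ell}$, initially empty.

Control states are bit strings of a given length, one of which is initial. A Boolean circuit computes from each state $q$ an instruction and two successors $q^0,q^1$.

| Instruction | Effect |
|---|---|
| or / and | Eve / Adam chooses a successor |
| reject | Eve loses |
| set$(i,b)$ | $R(i):=b$ |
| test$(i,b)$ | Eve loses if $R(i)=1-b$ |
| add$(c)$ | $B_c:=B_c\cup\{R\}$ |
| miss$(c)$ | Eve loses if $R\in B_c$ |
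| clear$(c)$ | $B_c:=\emptyset$ |

After each of the last five instructions, control passes to $q^0$. Eve wins all infinite plays. We consider only machines that define the whole register before any add or miss.

**Lemma 7.** Every 3EXPTIME language reduces in polynomial time to the question whether Eve wins such a machine.

*Proof.* By [3], 3EXPTIME equals alternating doubly exponential space. Take an alternating Turing machine that uses $L=2^{2^{p(|x|)}}$ cells on input $x$, for a polynomial $p$, and halts on all branches. Write its configurations as words $a_0\dots a_{L-1}$, with the state included in the symbol under the head. Choose $\ell=p(|x|)+O(1)$ so that the register can hold a pair consisting of an address and a symbol. A configuration is stored in a bank as $\{(j,a_j):j<L\}$.

To read a register bit, Eve guesses it and the machine tests the guess. Using an $\ell$-bit loop counter in the control, the machine can therefore initialize the register, increment or decrement the address, and compare the address with $0$ and $L-1$. To read $a_j$, Eve guesses a symbol $a$, and the machine executes miss on $(j,a')$ for every $a'\ne a$. In both procedures the correct guess passes and every other guess loses.

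The machine first writes the initial configuration into $B_0$. To simulate a step, it scans the current bank for the head symbol. It loops forever at an accepting state and rejects at a rejecting state. Otherwise the appropriate player chooses a move. For each $j$, the machine reads cell $j$ and its neighbours and adds the new content of cell $j$ to the other bank. It then clears the old bank and exchanges the roles of the banks.

Eve wins iff $x$ is accepted. The control has polynomially many bits and is updated in polynomial time, so its circuit can be built in polynomial time. ∎

### 5.3 The formula

Fix a bank machine. Add control states chk$(i,\varepsilon)$, for $i<2^\ell$ and $\varepsilon\in\{0,1\}$, with $0$-successor chk$(i+1\bmod2^\ell,\varepsilon)$. Redefine the unused successor $q^1$ to be chk$(0,1)$ at add states and chk$(0,0)$ at miss states. The game is unchanged.

We use names $g,m_0,m_1$ and the following letters:

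- $x_k$ for the bits of the control state;
- one letter for each gate of the circuit, including outputs $y^j_k$ for the bits of $q^j$ and outputs for the instruction and its parameters;
- $\mathit{run}$, $h$, $z$ and $u_1,\dots,u_{\ell+3}$.

The *colour* of an agent at a world is the string of truth values of $Ku_1,\dots,Ku_{\ell+3}$. It is constant on each of her classes. Writing $i$ in binary with $\ell$ bits, we distinguish the colours
$$\mathrm{reg}(i,b)=00\,i\,b,\quad\mathrm{dig}(i,b)=01\,i\,b,\quad\mathrm{bank}(c)=10\,0^\ell c,\quad\mathrm{blank}=1^{\ell+3}.$$
The same expressions denote formulas saying that the agent has that colour, with the instruction's parameters read from the output letters. The formulas $\mathrm{reg}$ and $\mathrm{dig}$ test only the first two bits. All of these are Boolean combinations, of size $O(\ell)$, of letters and formulas $Ku_k$.

Let $\mathrm{go}_j(\alpha)$ be the conjunction of $\forall(\alpha\wedge\neg\mathrm{blank}\to m_j)$, of $\exists m_j$, and of the following formula for both $\lambda=h$ and $\lambda=\neg h$:
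$$\lambda\to\Big(\neg D_{m_j}\lambda\wedge D_{m_j}(\lambda\vee\mathit{run})\wedge\bigwedge_k\big[(y^j_k\to D_{m_j}(\lambda\vee x_k))\wedge(\neg y^j_k\to D_{m_j}(\lambda\vee\neg x_k))\big]\Big).$$

At a world $w$ with control state $q$ and correct gate values, this formula has two immediate properties.

- **(G1)** If $\mathrm{go}_j(\alpha)$ holds, there is a world $v$ one step from $w$ that satisfies $\mathit{run}$, has state $q^j$, and has $w\sim_av$ for every non-blank $a\in[\alpha]_w$.
- **(G2)** Suppose $[m_j]_w$ is nonempty and includes the non-blank members of $[\alpha]_w$. Suppose its joint class at $w$ is $\{w,v\}$, where $v$ satisfies $\mathit{run}$, has state $q^j$ and differs from $w$ on $h$. Then $\mathrm{go}_j(\alpha)$ holds.

Assign formulas to instructions as follows.

| Instruction | Formula |
|---|---|
| or | $\mathrm{go}_0(\top)\vee\mathrm{go}_1(\top)$ |
| and | $\mathrm{go}_0(\top)\wedge\mathrm{go}_1(\top)$ |
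| reject | $\bot$ |
| set$(i,b)$ | $\exists\,\mathrm{reg}(i,b)\wedge\mathrm{go}_0(\neg\mathrm{reg}(i,1-b))$ |
| test$(i,b)$ | $\neg\exists\,\mathrm{reg}(i,1-b)\wedge\mathrm{go}_0(\top)$ |
| add$(c)$ | $\forall(g\to\mathrm{dig}\vee\mathrm{bank}(c))\wedge D_g\neg z\wedge\mathrm{go}_1(\mathrm{reg}\vee g)\wedge\mathrm{go}_0(\top)$ |
| miss$(c)$ | $\forall(\mathrm{bank}(c)\to g)\wedge\exists g\wedge\neg D_g\neg z\wedge\mathrm{go}_1(\mathrm{reg}\vee\neg g)\wedge\mathrm{go}_0(\top)$ |
| clear$(c)$ | $\mathrm{go}_0(\neg\mathrm{bank}(c))$ |
| chk$(i,\varepsilon)$ | $\bigwedge_{b\in\{0,1\}}\neg\big(\exists\,\mathrm{reg}(i,b)\wedge\exists\,\mathrm{dig}(i,b\oplus\varepsilon)\big)\wedge\mathrm{go}_0(\top)$ |

Let $\psi$ say that the gate values are correct and that the formula of the current instruction holds. Let $\mathit{init}$ describe the initial control state, and put
$$\Psi=\mathit{run}\wedge\mathit{init}\wedge C_\top(\mathit{run}\to\psi).$$
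There are nine instruction forms and their parameters are read from letters, so $\Psi$ has polynomial size.

**Lemma 8.** If $\Psi$ is satisfiable, Eve wins.

*Proof.* Work among the worlds reachable from a world satisfying $\Psi$. By repeated use of (G1), the check states enforce the following:

> (∗) At a $\mathit{run}$-world with state chk$(0,\varepsilon)$, there are no $i,b$ such that both colours $\mathrm{reg}(i,b)$ and $\mathrm{dig}(i,b\oplus\varepsilon)$ occur.

Eve keeps track of a $\mathit{run}$-world $w$ carrying the current control state, with two invariants.

- **(I1)** Whenever $R(i)$ is defined, some agent has colour $\mathrm{reg}(i,R(i))$ at $w$.
- **(I2)** For each $c$ and each string $P\in B_c$, there is a set $Z$ of agents such that $z$ is false throughout the $\sim_Z$-class of $w$, and every member of $Z$ has colour $\mathrm{bank}(c)$ or some colour $\mathrm{dig}(i,P(i))$ at $w$.

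Both hold initially. The current instruction is never reject, and (I1) shows that no test is lost.

At add$(c)$, no member of $[g]_w$ has colour $\mathrm{dig}(i,1-R(i))$. Otherwise $\mathrm{go}_1$ would carry her, together with the agent given by (I1), to a world violating (∗). Since $D_g\neg z$ holds, $Z=[g]_w$ witnesses (I2) for the new string $R$.

At miss$(c)$, the same argument shows that every agent of colour $\mathrm{dig}(i,R(i))$ belongs to $[g]_w$. So does every agent of colour $\mathrm{bank}(c)$. If $R\in B_c$, its witness $Z$ is therefore included in $[g]_w$. But $\exists g\wedge\neg D_g\neg z$ gives a $z$-world in the joint class of $[g]_w$, and hence in that of $Z$. This contradicts (I2), so Eve does not lose here either.

At an or state, Eve chooses a true disjunct. After every move, she passes to the world given by (G1). By the table, every agent needed to witness the invariants for the new memory is carried along. These agents keep their colours, and each set $Z$ that is still needed keeps its joint class. So the invariants persist and the play is infinite. ∎

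**Lemma 9.** If Eve wins, $\Psi$ is satisfiable.

*Proof.* **Worlds.** Take the tree of plays that follow a winning strategy, and call its nodes *main*. The memory at a main node is the memory before its instruction is executed. To each add or miss node attach an infinite chain of check nodes, beginning with state $q^1$.

Call all edges so far *control edges*. Each corresponds to a formula $\mathrm{go}_j(\alpha)$ in the table. At these nodes make $\mathit{run}$ true, give the state and gate letters their correct values, and let $h$ alternate with depth.

To each miss node attach one more leaf, its *probe*, where $\mathit{run}$ is false. Make $z$ true exactly at the probes. Make every $u_k$ true throughout the tree.

**Agents.** We create agents called *tokens*, each with an intended colour:

- one of each colour $\mathrm{dig}(i,b)$, born at the root;
- one of colour $\mathrm{reg}(i,b)$, born at each set$(i,b)$ node;
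- one of colour $\mathrm{bank}(c)$, born at each add$(c)$ node.

We define from the root downwards where tokens are *present*, together with the extension of $g$. A token is present at its birth node, and at the lower end of each edge that carries it.

At an add$(c)$ node with register $R$, the group $g$ consists of the tokens $\mathrm{dig}(i,R(i))$ and the token born there. At a miss$(c)$ node, it consists of the tokens $\mathrm{dig}(i,R(i))$ and all present tokens of colour $\mathrm{bank}(c)$. Elsewhere it is empty.

The control edge for $\mathrm{go}_j(\alpha)$ carries the present tokens that satisfy $\alpha$, according to $g$ and their intended colours. The edge to a probe carries exactly the group $g$ of its miss node.

For each token $a$, add a world $w_a$ at which the letters $u_k$ spell her intended colour and all other letters are false. One of her classes consists of $w_a$ and the nodes where she is present. Her other classes are singletons.

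For each control edge $e$, add an agent $a_e$ whose only non-singleton class is the pair of endpoints of $e$. If $e$ leaves $w$ and has index $j$, let $\mu(w,m_j)$ consist of $a_e$ and the tokens carried by $e$. Unspecified extensions are empty.

**Verification.** At every tree node, the present tokens have their intended colours and all other agents are blank. Because of $a_e$, the joint class of the group $m_j$ for $e$ is exactly the pair of endpoints of $e$. So the required go formulas hold by (G2).

All digit tokens are present at all main nodes. Apart from a token just born, every register token present at a main node has a colour $\mathrm{reg}(i,R(i))$. Since the strategy is winning, no reject occurs and all test formulas hold. The set formulas hold by construction.

The check chain below an add node receives only digit tokens $\mathrm{dig}(i,R(i))$. The chain below a miss node receives only digit tokens $\mathrm{dig}(i,1-R(i))$. So all check formulas hold. The $\forall$ and $\exists$ conjuncts about $g$ hold by its definition, and the probes witness $\neg D_g\neg z$.

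It remains to verify $D_g\neg z$ at an add$(c)$ node $w$. If it fails, all tokens of $[g]_w$ are present at the probe of some miss$(c')$ node $v$. Hence $[g]_w\subseteq[g]_v$. The digit tokens show that $w$ and $v$ have the same register $R$. The token born at $w$ shows that $c'=c$, that $v$ is below $w$, and that no clear$(c)$ lies between them. Thus $R\in B_c$ at $v$, and Eve loses there, a contradiction. ∎

### 5.4 Reduction to Boolean names

The subscripts of $D$ in $\Psi$ are single names. The arguments of $\forall$ are Boolean combinations of names, letters and formulas $Ku_k$. Inside these arguments, replace each $Ku_k$ by a fresh name $n_k$ and each letter $p$ by a fresh name $n_p$. Then replace each $\forall\alpha$ by the equivalent $E_{\neg\alpha}\bot$. Finally conjoin, under $C_\top$, all the formulas
$$E_{n_k}u_k\wedge\neg S_{\neg n_k}u_k,\qquad(p\to E_{\neg n_p}\bot)\wedge(\neg p\to E_{n_p}\bot).$$

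These say exactly that $[n_k]_w=[Ku_k]_w$ and $[n_p]_w=[p]_w$ at every reachable world. Any model can be expanded to satisfy them, and truth depends only on reachable worlds. So the resulting formula of $\mathcal L_B$ is satisfiable iff $\Psi$ is.

By Lemmas 7–9, satisfiability for $\mathcal L_B$, and hence for $\mathcal L$, is 3EXPTIME-hard. Together with §5.1, this proves Theorem 3. ∎
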